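\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Schur elements and skew Specht modules]{Schur elements for real simple modules and hook lengths for skew Specht modules over Khovanov-Lauda-Rouquier algebras}
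\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real simple module over a symmetric Khovanov-Lauda-Rouquier algebra has a Schur element, which is read off from its $R$-matrix, and we deduce analogues of Brauer's theorems on defect zero and defect one. In particular, a real simple module in characteristic zero stays simple in every characteristic. We define hook lengths for an arbitrary skew shape, and prove that they give the Schur element of the corresponding skew Specht module in affine type A. This determines the skew Specht modules with irreducible square. We also classify all irreducible skew hook Specht modules in quantum characteristic at least three.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $\OO$ be a discrete valuation ring whose fraction field $K$ has characteristic zero, let $\lambda$ be a partition of $n$, and let $c$ be the product of its hook lengths. Write $\cA$ for the image of $\OO\mathfrak{S}_n$ in the endomorphism algebra of the Specht module $S^\lambda_K$, and $\cA^\#$ for the dual lattice under the trace form. Schur's relations give
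\begin{equation}\label{schur}
c\,\cA^\#\subseteq \cA .
\end{equation}
Thus the {\it Schur element} $c$ controls the modular reduction of $S^\lambda_K$. If $c$ is a unit the reduction is irreducible, which is the theorem of Brauer and Nesbitt, and the next case leads to Brauer trees. The argument applies to any symmetric algebra, see \cite[Chapter 7]{GP}.

For a skew shape $\tau$, Muth \cite{Muth} constructed a {\it skew Specht module} $S^\tau$ over the Khovanov-Lauda-Rouquier (KLR) algebra of type ${\tt A}^{(1)}_{e-1}$. He proved that the real cuspidal modules for a balanced convex preorder are of this form, with $\tau$ a skew hook. This was extended to all convex preorders in \cite{ADMPSS}, and every simple module is now known to be the head of a skew Specht module \cite{MNSS}. One would like to know when $S^\tau$ is itself irreducible. For partitions and $e\ge3$ the answer is the James--Mathas conjecture, proved by Lyle \cite{Lyle} and Fayers \cite{Fay}; see \cite{FayB} for bipartitions. Away from roots of unity, products of Specht modules and of skew Specht modules are treated in \cite{LNT} and \cite{LM}. For general skew shapes at a root of unity, even the first step (\ref{schur}) was missing. The KLR algebra has infinite rank, and there is no symmetrizing form to average over.

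In this paper we show that an $R$-matrix can replace the symmetrizing form. Let $M$ be a module over a symmetric KLR algebra of any Lie type, defined over $K$ and containing a lattice. Assume that $M$ is {\it real}, i.e. that $M\circ M$ is absolutely irreducible. The normalized $R$-matrix of $M$ specializes at zero to a scalar $c_M$, and we prove that (\ref{schur}) holds with $c=c_M$ (Theorem \ref{main}). The reduction of $M$ is again a real simple module if and only if $c_M$ is a unit (Theorem \ref{defectzero}). It follows that {\it every real simple module in characteristic zero stays simple in every characteristic} (Corollary \ref{charfree}). This fails for arbitrary simple modules \cite{Wil}. For real cuspidal modules of affine type, compare \cite{KMStrat}.

We then attach to every skew shape $\tau$ a multiset of {\it hook lengths}, which are the usual ones when $\tau$ is a partition. We prove that they compute the Schur element of a lift of $S^\tau$ (Theorem \ref{hookthm}). Over any field, and for any $e\geq2$, the module $S^\tau\circ S^\tau$ is irreducible if and only if no hook length of $\tau$ is divisible by $e$. If $\tau$ has defect one and the characteristic is not two, then $S^\tau$ has at most two composition factors.

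Irreducible modules of positive defect exist, long rows being the simplest. For skew hooks and $e\ge3$ we find them all (Theorems \ref{divisible} and \ref{nondivisible}). If $e$ does not divide the size of the skew hook $\tau$, then $S^\tau$ is irreducible exactly when the number of hook lengths divisible by $e$ is $\sum\lfloor (\ell-1)/e\rfloor$, summed over the lengths $\ell$ of the rows and columns of $\tau$. We do not obtain a classification for all skew shapes of positive defect, and that problem remains open.

That a scalar $R$-matrix forces irreducibility over a field is due to Kang, Kashiwara, Kim and Oh \cite{KKKO}. A related idea appears in the work of Kitanine, Maillet and Terras \cite{KMT}, and is used in \cite{LNT}. Theorem \ref{main} is an integral and quantitative form of this principle. Proposition \ref{degrees} is an instance of the relation between $R$-matrices and preprojective algebras studied in \cite{LM2} and \cite{Cao}; we give a direct proof. Removing all removable nodes of one residue is a standard tool in the work on the James--Mathas conjecture.

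Section \ref{prelim} contains the combinatorics of skew shapes and their hook lengths. In Section \ref{klr} we recall KLR algebras and $R$-matrices. Schur elements are constructed in Section \ref{schursec} and computed for skew shapes in Section \ref{skewsec}. Section \ref{ribbonsec} treats skew hooks.

\section{Preliminaries}\label{prelim}
\subsection{Skew shapes}
A {\it skew shape} $\tau=\lambda/\mu$ is a skew Young diagram together with a charge $k\in\ZZ$. The node $(a,b)$ has {\it content} $k+b-a$, and $\tau[h]$ is obtained by adding $h$ to all contents. Nodes are ordered componentwise. An {\it ideal} of $\tau$ is a lower set and a {\it filter} is an upper set. Minimal nodes are called {\it peaks}, and maximal nodes {\it valleys}.

Let $\alpha_j$, $j\in\ZZ$, be the simple roots of type ${\tt A}_\infty$, and let $\beta_\tau$ be the sum of the $\alpha_j$ over the contents of the nodes of $\tau$. Let $\ep_j(\tau)$ and $\ep^*_j(\tau)$ be the numbers of valleys and of peaks of content $j$; each is $0$ or $1$. Deleting the valley, resp. the peak, of content $j$ (if there is one) gives $\tau^{-j}$, resp. ${}^{-j}\tau$. Put
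\[
J_j(\tau)=\ep_j(\tau)+\ep_j^*(\tau)-(\alpha_j,\beta_\tau).
\]
Suppose $\tau$ has nodes of content $j$, the smallest being $A$ and the largest $B$. Let $u^*$ be the number of neighbors of $A$ in $\tau$ above it or to its left, and $u$ the number of neighbors of $B$ below it or to its right. Then $(\alpha_j,\beta_\tau)=2-u-u^*$, so
\begin{equation}\label{jump}
J_j(\tau)=\delta_{u,2}+\delta_{u^*,2}.
\end{equation}
In particular, suppose $\ep_j(\tau)=1$ and $J_j(\tau)\neq0$. Then $\ep_j^*(\tau)=0$, and adding the node northwest of $A$ gives a skew shape ${}^{+j}\tau$. It has the same outer partition $\lambda$, and satisfies $\ep_j=\ep_j^*=1$ and $J_j=0$.

\subsection{Hook lengths}
A {\it match} from $\sigma$ to $\tau$ is a pair $(\Omega,\Omega')$, where $\Omega$ is a nonempty connected filter of $\sigma$, and $\Omega'$ is an ideal of $\tau$ which is a translate of $\Omega$ with the same contents. Let $m(\sigma,\tau)$ be the number of matches, and set
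\[
d(\sigma,\tau)=m(\sigma,\tau)+m(\tau,\sigma)-(\beta_\sigma,\beta_\tau).
\]
This is nonnegative by Proposition \ref{degrees} below.

\begin{definition}
The {\it hook lengths} of $\tau$ form the multiset in which each integer $h>0$ occurs $d(\tau,\tau[h])$ times.
\end{definition}

Let $P_\tau$ be the $\mathbb{C}[x,y]$-module with basis the nodes of $\tau$, graded by content, where $x$ moves a node one step right and $y$ one step down. We work in the category of graded modules. A homomorphism is a sum of parts which translate nodes by a fixed vector. Each part is given by a constant on each connected component of the overlap, and the constant can be nonzero exactly when the component is a match. Hence $m(\sigma,\tau)=\dim\Hom(P_\tau,P_\sigma)$. For the simple module $\mathbb{C}_j$ in degree $j$, the Koszul complex gives
\[
\dim\Ext^1(\mathbb{C}_j,P_\tau)=\dim\Ext^1(P_\tau,\mathbb{C}_j)=J_j(\tau).
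\]

\begin{example}
The hook lengths of $(3,2)/(1)$ are $4,3,2,1,1,1$. In general $d(\sigma,\tau)=\dim\Ext^1(P_\sigma,P_\tau)$ by \cite{CB}. So for a partition one recovers the usual hook lengths, from the well-known weights of the tangent space to the Hilbert scheme of the plane at a monomial ideal. We will not need this.
\end{example}

\begin{lem}\label{recursion}
The function $f=m$ is the only function on pairs of skew shapes with $f(\sigma,\varnothing)=0$ and the following properties.
\begin{enumerate}
\item If $\ep_j(\sigma)=0$, then $f(\sigma,\tau)=f(\sigma,\tau^{-j})$.
\item If $\ep_j^*(\tau)=0$, then $f(\sigma,\tau)=f({}^{-j}\sigma,\tau)$.
\item If $J_j(\sigma)=0$, then $f(\sigma,\tau)=f(\sigma,{}^{-j}\tau)+\ep_j(\sigma)\ep_j^*(\tau)$.
\item If $J_j(\tau)=0$, then $f(\sigma,\tau)=f(\sigma^{-j},\tau)+\ep_j(\sigma)\ep_j^*(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
A valley of content $j$ spans a submodule $\mathbb{C}_j$, and a peak gives a quotient $\mathbb{C}_j$. So (1)--(4) for $m$ follow from the long exact sequences for $\Hom$.

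For uniqueness, write $\tau=\lambda/\mu\ne\varnothing$, use induction on $|\lambda|$, and choose $j$ with $\ep_j(\tau)=1$. If $J_j(\tau)=0$, then (4) and (1) give
\begin{equation}\label{both}
f(\sigma,\tau)=f(\sigma^{-j},\tau^{-j})+\ep_j(\sigma)\ep_j^*(\tau),
\end{equation}
which is determined by induction. Let $J_j(\tau)\ne0$. If $\ep_j(\sigma)=0$, apply (1). Otherwise we may assume $J_j(\sigma)=0$, since (2) allows us to replace $\sigma$ by ${}^{+j}\sigma$. Then $f(\sigma,\tau)=f(\sigma,{}^{+j}\tau)-1$ by (3), and we are in the first case.
\end{proof}

\begin{lem}\label{invariance}
If $J_j(\sigma)=J_j(\tau)=0$, then $d(\sigma,\tau)=d(\sigma^{-j},\tau^{-j})=d({}^{-j}\sigma,{}^{-j}\tau)$.
\end{lem}
\begin{proof}
By (\ref{both}), deleting the valleys lowers $m(\sigma,\tau)+m(\tau,\sigma)$ by $\ep_j(\sigma)\ep_j^*(\tau)+\ep_j(\tau)\ep_j^*(\sigma)$. Since $(\alpha_j,\beta)=\ep_j+\ep_j^*$ for both shapes, it lowers $(\beta_\sigma,\beta_\tau)$ by the same amount. For peaks, use (3) and (2) in the same way.
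\end{proof}

\section{KLR algebras}\label{klr}
\subsection{Definition}
Let $\OO$ be a commutative ring and $I$ a set. Fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ over $\OO$, with $Q_{ii}=0$. We assume throughout that the data are {\it symmetric}: for $i\ne j$, $Q_{ij}$ is a polynomial in $u-v$ with invertible leading coefficient. It need not be homogeneous. The KLR algebra $R_\alpha(\OO)$ of \cite{KL, Rou} has generators $1_{\bi},y_r,\psi_r$ and the relations of \cite[\S1]{KKKO}; in particular $\psi_r^21_{\bi}=Q_{i_ri_{r+1}}(y_r,y_{r+1})1_{\bi}$. We write $\circ$ for the induction product. The space $R_{\alpha+\beta}1_{\alpha,\beta}$ is a free right $R_\alpha\otimes R_\beta$-module with basis $\psi_x$, where $x$ runs over minimal coset representatives. Thus $M\circ N=\bigoplus_x\psi_x(M\otimes N)$.

The {\it intertwiner} $\varphi_r1_{\bi}$ is $(\psi_r(y_r-y_{r+1})+1)1_{\bi}$ if $i_r=i_{r+1}$, and $\psi_r1_{\bi}$ otherwise. Let $\varphi$ be the product of intertwiners for the permutation exchanging two blocks of strands. Then $u\otimes v\mapsto\varphi(v\otimes u)$ defines a natural homomorphism $M\circ N\to N\circ M$, compatible with products in each variable \cite{KKK}, \cite[\S1.2]{KKKO}. Applying it twice acts on $M\otimes N$ as
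\begin{equation}\label{twice}
\sum_{\bi,\boldsymbol{j}}\ \prod_{i_a\ne j_b}Q_{i_aj_b}(y_a\otimes1,1\otimes y_b)\,1_{\bi}\otimes1_{\boldsymbol{j}},
\end{equation}
a central element of $R_\alpha\otimes R_\beta$.

\subsection{$R$-matrices}\label{rmat}
Now let $\OO$ be a discrete valuation ring with uniformizer $\pi$, valuation $\nu$, fraction field $K$ and residue field $F$. Modules over $R_\alpha(K)$ are finite dimensional. A {\it lattice} in $M$ is a full $\OO$-lattice $S$ stable under $R_\alpha(\OO)$, and $\bar S=S/\pi S$ is its {\it reduction}. If $M$ has a lattice, the image $\cA_M$ of $R_\alpha(\OO)$ in $\End_K(M)$ is a free $\OO$-module of finite rank.

Let $M_z$ be $M[z]$, with the action twisted by $y_r\mapsto y_r+z$. For a scalar $a$, define $M_a$ in the same way. The intertwiner gives maps
\[
R(z)\colon M_z\circ N\to N\circ M_z,\qquad R'(z)\colon N\circ M_z\to M_z\circ N .
\]
Suppose $M$ and $N$ have lattices. Expanding $\varphi$ in the basis $\psi_x$ shows that
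\begin{equation}\label{expand}
R(z)(u\otimes v)=\sum_x\psi_x\,A_x(z)(v\otimes u),\qquad A_x(z)\in(\cA_N\otimes\cA_M)[z].
\end{equation}
Let $g\in\OO[z]$ be a primitive polynomial which divides $R(z)$, i.e. divides all matrix entries of all $A_x(z)$ in $K[z]$. Applying Gauss's lemma to the coordinates in an $\OO$-basis of $\cA_N\otimes\cA_M$, we get
\begin{equation}\label{gauss}
g(z)^{-1}A_x(z)\in(\cA_N\otimes\cA_M)[z].
\end{equation}

Assume also that $M$ and $N$ are absolutely irreducible. By (\ref{twice}), $R'(z)R(z)$ is then multiplication by a polynomial in $\OO[z]$ with invertible leading coefficient. Divide each of $R(z)$, $R'(z)$ by a primitive greatest common divisor of its entries. This gives the {\it normalized $R$-matrices} $\rr(z)$ and $\rr'(z)$. They preserve lattices by (\ref{gauss}), and none of their specializations in an extension field of $K$ is zero. We have
\[
\rr'(z)\rr(z)=D_{M,N}(z)\,\id ,
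\]
where $D_{M,N}\in\OO[z]$ has invertible leading coefficient. If $D_{M,N}(a)=0$, then $\rr(a)$ is nonzero and not invertible, so $M_a\circ N$ is reducible.

The element $\varphi$ is fixed when all the $y_r$ are translated at once. So for $M=N$, the coefficients of $R'(z)$ are the $A_x(-z)$, and we may normalize so that $\rr'(0)=\rr(0)$.

\subsection{Affine type A}\label{typeA}
Let $e\in\{0,2,3,\dots\}$, $I=\ZZ/e\ZZ$, and
\[
Q_{ij}(u,v)=(u-v)^{\delta_{j,i+1}}(v-u)^{\delta_{i,j+1}}\qquad(i\neq j).
\]
We work over a field, with finite dimensional modules on which the $y_r$ are nilpotent, and we ignore gradings except in \S\ref{generic}. The {\it residue} of a node is its content modulo $e$. By \cite{Muth}, the character of $S^\tau$ is the sum of the residue sequences of the standard $\tau$-tableaux. So $S^\tau$ has the same character as the product of the modules for its connected components. Skew shapes of higher level need no separate treatment, as their components can be placed far apart in a single shape.

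We use the following facts from \cite{KL, LV}. Irreducible modules are absolutely irreducible and self-dual, and their characters are linearly independent. The dual of $M\circ N$ is $N^\circledast\circ M^\circledast$, and $M\circ N$ is the module coinduced from $N\boxtimes M$. For an $R_\alpha$-module $S$, let $\ep_i(S)$, resp. $\ep_i^*(S)$, be the largest number of $i$'s ending, resp. beginning, a word of $S$. Put $J_i(S)=\ep_i(S)+\ep_i^*(S)-(\alpha_i,\alpha)$. If $L$ is irreducible, then $J_i(L)\ge0$. If moreover $r=\ep_i(L)$, then deleting $i^r$ from the words of $L$ ending in $i^r$ gives $r!$ times an irreducible character. The same holds at the beginning of words.

\begin{lem}\label{peel}
Let $S$ be a product of skew Specht modules. Let $S^{-i}$, resp. ${}^{-i}S$, be the product obtained by deleting all valleys, resp. all peaks, of residue $i$.
\begin{enumerate}
\item If $S$ is irreducible, so are $S^{-i}$ and ${}^{-i}S$.
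\item If $J_i(S)=0$, the three modules have the same composition length.
\item Suppose that $J_i(S)=1$, that no node of residue $i$ is both a peak and a valley, and that $S^{-i}$ and ${}^{-i}S$ are irreducible. Then $S$ is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
The number $r=\ep_i(S)$ counts the valleys of residue $i$, and deleting $i^r$ from the character of $S$ gives $r!$ times that of $S^{-i}$. So the length of $S^{-i}$ is the number of composition factors $L$ of $S$ with $\ep_i(L)=\ep_i(S)$. The same holds for ${}^{-i}S$ and $\ep_i^*$. This gives (1), and (2) follows from $J_i(L)\geq0$. In (3), every factor attains one of the two maxima, and each maximum is attained by exactly one factor. Some word of $S$ attains both, so these two factors coincide.
\end{proof}

\section{Schur elements of real modules}\label{schursec}
\noindent We return to the setting of \S\ref{rmat}, so the Lie type is arbitrary. Let $P\in\End_K(M\otimes M)$ be the flip $u\otimes v\mapsto v\otimes u$.

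\begin{lem}\label{flip}
Let $M$ be a module with a lattice $S$, let $\cA=\cA_M$, and take $N=M$. Suppose that a primitive polynomial $g\in\OO[z]$ divides $R(z)$, and that $g^{-1}R$ specializes at $z=0$ to a scalar $c$. Then $cP\in\cA\otimes\cA$. Consequently $cb\in\cA$ for every $b\in\End_K(M)$ with $\tr(b\cA)\subseteq\OO$.
\end{lem}
\begin{proof}
Put $B_x=(g^{-1}A_x)(0)$, which lies in $\cA\otimes\cA$ by (\ref{gauss}). By (\ref{expand}),
\[
c\,u\otimes v=\sum_x\psi_xB_x(v\otimes u)\qquad\text{in }M\circ M=\bigoplus_x\psi_x(M\otimes M).
\]
Comparing the components for $x=1$ gives $B_1=cP$. In terms of matrix units, $P=\sum E_{kl}\otimes E_{lk}$. So the map $\id\otimes\tr(b\,\cdot)$ sends $P$ to $b$. It also sends $\cA\otimes\cA$ into $\cA$.
\end{proof}

\begin{definition}
A module $M$ is {\it real} if $M\circ M$ is absolutely irreducible. If $M$ is real and has a lattice, then $\rr(0)\in\End(M\circ M)$ is a nonzero scalar $c_M\in\OO$. We call $c_M$ the {\it Schur element} of $M$, and $\nu(c_M)$ its {\it defect}.
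\end{definition}

The Schur element is well defined up to a unit, and since $\rr'(0)=\rr(0)$,
\begin{equation}\label{square}
c_M^2=D_{M,M}(0).
\end{equation}
For real $M$, the order $\cA_M$ spans $\End_K(M)$. Let $\cA_M^\#$ be its dual under the trace form.

\begin{thm}\label{main}
Let $M$ be a real module with a lattice $S$. Then
\[
c_M\End_\OO(S)\subseteq c_M\,\cA_M^\#\subseteq\cA_M .
\]
In particular, every lattice in $M$ has a scalar multiple lying between $c_MS$ and $S$.
\end{thm}
\begin{proof}
The first inclusion is clear, and the second is Lemma \ref{flip}. Scale a lattice $S'$ so that $S'\subseteq S$ and $S'\not\subseteq\pi S$. Then $S'\supseteq c_M\End_\OO(S)S'=c_MS$.
\end{proof}

\begin{thm}\label{defectzero}
Let $M$ be a module with a lattice $S$. The following are equivalent.
\begin{enumerate}
\item $M$ is real of defect zero.
\item $\bar S^{\circ k}$ is absolutely irreducible for all $k\geq1$.
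\item $\bar S\circ\bar S$ is absolutely irreducible.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and write $R(z)=g(z)\rr(z)$. The map $R(z)$ for $M^{\circ k}$ is a composite of $k^2$ copies of the one for $M$. So Lemma \ref{flip} applies to $M^{\circ k}$, with the polynomial $g^{k^2}$ and the unit $c_M^{k^2}$. Hence the KLR algebra over $\OO$ maps onto $\End_\OO(S^{\circ k})$, which gives (2). Clearly (2) implies (3).

Assume (3). Then $M$ is real. Suppose $c_M$ is not a unit. By (\ref{square}), and since its leading coefficient is a unit, $D_{M,M}$ has a root $a$ of positive valuation in a finite extension of $K$. Then $M_a\circ M$ is reducible. But it has a lattice whose reduction is a scalar extension of $\bar S\circ\bar S$, a contradiction.
\end{proof}

\begin{cor}\label{charfree}
Let $(a_{ij})$ be a symmetric generalized Cartan matrix, and let $Q_{ij}=\pm(u-v)^{-a_{ij}}$ for $i\ne j$. Let $L$ be a real simple graded $R_\alpha(\mathbb{Q})$-module. Then for every prime $p$, the reduction of $L$ modulo $p$ is a real simple module.
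\end{cor}
\begin{proof}
Take $\OO=\ZZ_{(p)}$. The $y_r$ are nilpotent on $L$, so $L$ has a lattice, and (\ref{twice}) acts on $L_z\otimes L$ as a power of $z$, up to sign. Therefore $D_{L,L}$ is a unit times a power of $z$. As $D_{L,L}(0)=c_L^2\neq0$, it is a unit. Apply Theorem \ref{defectzero}.
\end{proof}

By \cite{VV}, this says that every real element of the dual canonical basis is the class of a simple module in all characteristics.

\begin{prop}\label{defectone}
Let $M$ be real of defect one, with a lattice $S$, and let $\operatorname{char}F\ne2$. Then $\bar S$ is uniserial and multiplicity-free. If $M$ and the composition factors of $\bar S$ are self-dual, then $\bar S$ has length at most two.
\end{prop}
\begin{proof}
Let $B$ be the image of $\cA_M$ in $\End_F(\bar S)$, and $B^\perp$ its orthogonal under the trace form. Every lift of an element of $B^\perp$ lies in $\pi\cA_M^\#\subseteq\cA_M$, so $B^\perp\subseteq B$. Fix a composition series of $\bar S$. The linear maps sending each term into the next smaller one lie in $B^\perp$, hence in $B$. So $\bar S$ is uniserial. Suppose two factors are isomorphic. A linear map preserving the series, and inducing $1$ on one of them, $-1$ on the other and $0$ on the rest, lies in $B^\perp$ but not in $B$. This is impossible.

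By Theorem \ref{main}, the lattices in $M$ now form a chain. Its successive quotients are distinct irreducible modules $L_1,\dots,L_r$, repeated cyclically. Under the last hypothesis, duality reverses this cyclic order and fixes each $L_s$. This forces $r\le2$.
\end{proof}

\section{The Schur element of a skew Specht module}\label{skewsec}
\subsection{Type ${\tt A}_\infty$}\label{generic}
In this subsection $e=0$, the field has characteristic zero, and we write $V^\tau$ for the skew Specht module. It is irreducible \cite{KR}. Let $L(j)$ be the module for a single node of content $j$.

\begin{lem}\label{real}
The module $V^\tau\circ V^\tau$ is irreducible.
\end{lem}
\begin{proof}
This is known from \cite{LM}, but there is a short argument. Use induction on $|\lambda|$, where $\tau=\lambda/\mu\neq\varnothing$, and choose $j$ with $\ep_j(\tau)=1$. If $J_j(\tau)=0$, Lemma \ref{peel}(2) lets us replace $\tau$ by $\tau^{-j}$. Otherwise it lets us replace $\tau$ by ${}^{+j}\tau$ first.
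\end{proof}

Let $L$ and $M$ be irreducible graded modules of weights $\beta$ and $\gamma$. Their normalized $R$-matrix, defined as in \S\ref{rmat}, is homogeneous. Following \cite{KKKO2}, let $\Lambda(L,M)$ be its degree, and put $\tL(L,M)=\frac12(\Lambda(L,M)+(\beta,\gamma))$. Then $D_{L,M}$ is a scalar multiple of $z^{\dd(L,M)}$, where
\[
\dd(L,M)=\tL(L,M)+\tL(M,L)-(\beta,\gamma).
\]
By \cite[\S3]{KKOP}, we have $\tL(L,L(j))=\ep_j(L)$ and $\tL(L(j),L)=\ep_j^*(L)$. Thus $\dd(L,L(j))=J_j(L)$. The next lemma is also standard, see \cite[\S3.2]{KKKO2}.

\begin{lem}\label{additive}
Let $L,M,N$ be irreducible, and let $S$ be an irreducible quotient of $M\circ N$. Suppose that $\dd(L,M)=0$, or that $N=L(j)$ and $\ep_j(L)=\ep_j(M)=0$. Then $\tL(L,S)=\tL(L,M)+\tL(L,N)$.
\end{lem}
\begin{proof}
Consider the composite $L\circ M\circ N\to M\circ L\circ N\to M\circ N\circ L\to S\circ L$, where the first two maps are given by $\rr(0)$. If it is nonzero, then by naturality it induces the map $\rr(0)$ for $(L,S)$, and the lemma follows by comparing degrees.

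In the first case the first map is invertible. Let $U$ be the kernel of $M\circ N\to S$, and let $W\ne0$ be the image of $L\circ N\to N\circ L$. If the composite vanished, then $M\circ W\subseteq U\circ L$. The mirror image of \cite[Lemma 3.1]{KKKO} would give a submodule $N'\subseteq N$ with $W\subseteq N'\circ L$ and $M\circ N'\subseteq U$. This is absurd, since $N$ is irreducible.

In the second case, the Mackey filtration shows that $L\circ L(j)\to L(j)\circ L$ is, up to a scalar, the plain crossing of one strand over $L$. On the words ending in $j$, the composite is therefore $\rr(0)\colon L\circ M\to M\circ L$, followed by the Mackey isomorphism from $M\circ L$ to the corresponding restriction of $S\circ L$. This is nonzero.
\end{proof}

\begin{prop}\label{degrees}
We have $\tL(V^\sigma,V^\tau)=m(\sigma,\tau)$, and hence $\dd(V^\sigma,V^\tau)=d(\sigma,\tau)$.
\end{prop}
\begin{proof}
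We check the conditions of Lemma \ref{recursion}. If $\ep_j(\tau)=1$, then $V^\tau$ is a quotient of $V^{\tau^{-j}}\circ L(j)$, so the second case of Lemma \ref{additive} gives (1). If $\ep_j^*(\tau)=1$, then $V^\tau$ is a quotient of $L(j)\circ V^{{}^{-j}\tau}$, so the first case gives (3). The automorphism which reverses words exchanges peaks with valleys and reverses products. It turns (1) and (3) into (2) and (4).
\end{proof}

\subsection{Lifting skew Specht modules}
Let $e\ge2$, and let $F$ be any field, of characteristic $p\ge0$. If $p=0$, put $\OO=F[[\pi]]$. If $p>0$, let $\OO$ be a Cohen ring for $F$, with $\pi=p$. In both cases $K$ has characteristic zero. Put $\pi_0=\pi$, and $\pi_i=0$ for the other $i\in\ZZ/e\ZZ$. We deform the polynomials of \S\ref{typeA} to
\[
Q_{ij}(u,v)=(u-v+\pi_j)^{\delta_{j,i+1}}(v-u+\pi_i)^{\delta_{i,j+1}}\qquad(i\ne j).
\]
For a field $k\supseteq K$, let $\Gamma_k$ be the graph on $I\times k$ with edges from $(i,a)$ to $(i+1,a+\pi_{i+1})$. Each of its components has type ${\tt A}_\infty$. We use Webster's unfurling theorem \cite{Web}, a variant of the isomorphism of \cite{BK}. It says that $R(k)$-modules on which the $y_r$ have eigenvalues in $k$ are equivalent to nilpotent modules over the KLR algebra of $\Gamma_k$. The new word spaces are the joint generalized eigenspaces of the $y_r$ in the old ones, and the new $y_r$ are the nilpotent parts of the old ones. The equivalence is compatible with $\circ$ and with translation of the $y_r$.

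Identify $j\in\ZZ$ with the vertex $(j+e\ZZ,\lfloor j/e\rfloor\pi)$, and let $M^\tau$ be the $R(K)$-module corresponding to $V^\tau$. It is real by Lemma \ref{real}. It has a lattice, since the eigenvalues of the $y_r$ lie in $\OO$. The reduction of any lattice has the same character as the skew Specht module $S^\tau$ over $F$, and so the same composition factors. Note that $(M^\tau)_{l\pi}\cong M^{\tau[le]}$ for $l\in\ZZ$.

\begin{prop}\label{denominator}
Up to a unit, $D_{M^\sigma,M^\tau}(z)=\prod_{l\in\ZZ}(z-l\pi)^{d(\sigma[le],\tau)}$.
\end{prop}
\begin{proof}
Let $k$ be an algebraic closure of $K$, let $a\in k$, and put $z=a+t$. Over $k((t))$, the modules $M^\sigma_z$ and $M^\tau$ are supported on different components of the graph, so both of their products are absolutely irreducible. Over $k[[t]]$, the two modules of homomorphisms between the products are therefore free of rank one, and $\rr$ and $\rr'$ generate them. So the order of vanishing of $D$ at $a$ can be computed on either side of the equivalence. If $a\notin\ZZ\pi$, then $M^\sigma_a$ and $M^\tau$ are still supported on different components, and $D(a)\ne0$. If $a=l\pi$, the order is $\dd(V^{\sigma[le]},V^\tau)$. Now apply Proposition \ref{degrees}.
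\end{proof}

\subsection{The hook formula}
Let $\nu_p$ be the $p$-adic valuation, with $\nu_0=0$. Define
\[
\df(\tau)=\sum_h\bigl(1+\nu_p(h/e)\bigr),
\]
where the sum is over the hook lengths $h$ of $\tau$ divisible by $e$, with multiplicity.

\begin{thm}\label{hookthm}
Let $\tau$ be any skew shape, $e\ge2$, and $F$ any field.
\begin{enumerate}
\item Up to a unit, the Schur element of $M^\tau$ is $\prod_h(h\pi/e)$, over the hook lengths $h$ divisible by $e$. So $M^\tau$ has defect $\df(\tau)$, and Theorem \ref{main} holds with $\pi^{\df(\tau)}$ in place of $c_M$.
\item $S^\tau\circ S^\tau$ is irreducible if and only if no hook length of $\tau$ is divisible by $e$. In that case $S^\tau$ and all of its powers are irreducible.
\item If $\df(\tau)=1$ and $p\ne2$, then $S^\tau$ is multiplicity-free of length at most two.
\end{enumerate}
\end{thm}
\begin{proof}
We have $d(\tau[le],\tau)=d(\tau[-le],\tau)=d(\tau,\tau[le])$. Also $d(\tau,\tau)=0$, because $M^\tau$ is real. So (1) follows from (\ref{square}) and Proposition \ref{denominator}. Part (2) is then Theorem \ref{defectzero}. The module $M^\tau$ is self-dual, since its dual has the same generalized eigenspace dimensions. So (3) follows from Proposition \ref{defectone}.
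\end{proof}

The real cuspidal modules of \cite{Muth, ADMPSS} have irreducible squares, so they are among the modules of defect zero in (2).

\begin{cor}\label{products}
Let $\sigma$ and $\tau$ be skew shapes.
\begin{enumerate}
\item If $S^\sigma\circ S^\tau$ is irreducible, then $d(\sigma[le],\tau)=0$ for all $l\in\ZZ$.
\item Suppose that $S^\sigma$ and $S^\tau$ are irreducible and $d(\sigma[le],\tau)=0$ for all $l$. Suppose also that their words have no common first letter, or no common last letter. Then $S^\sigma\circ S^\tau$ is irreducible.
\end{enumerate}
\end{cor}
\begin{proof}
If $d(\sigma[le],\tau)>0$, then $(M^\sigma)_{l\pi}\circ M^\tau$ is reducible, which gives (1).

In (2), put $M=S^\sigma$ and $N=S^\tau$. The polynomial $D$ is a unit, so $\rr(0)$ reduces to an isomorphism $M\circ N\cong N\circ M$. Thus $M\circ N$ is self-dual, and each irreducible quotient is also a submodule. It is therefore enough to show that $\End(M\circ N)=F$.

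By adjunction this space is $\Hom(M\boxtimes N,\Res(M\circ N))$. The Mackey filtration has one layer $M\boxtimes N$. The other layers are filtered by modules $(M'\circ N')\boxtimes(M''\circ N'')$. Here $M'\boxtimes M''$ and $N'\boxtimes N''$ are factors of restrictions of $M$ and $N$, and $M''$, $N'$ have the same nonzero weight. Since $M'\circ N'$ is coinduced from $N'\boxtimes M'$, a nonzero map $M\to M'\circ N'$ forces a word of $M$ to begin with a word of $N'$. Likewise, a nonzero map $N\to M''\circ N''$ forces a word of $N$ to end with a word of $M''$. By hypothesis these cannot both happen.
\end{proof}

\section{Irreducible skew hook Specht modules}\label{ribbonsec}
\noindent In this section $e\ge3$, and $F$ is any field.

\subsection{Skew hooks}
A {\it skew hook} is a connected skew shape with no two nodes of the same content. We number its nodes $1,\dots,n$ by increasing content. Each {\it step} from $t$ to $t+1$ is horizontal or vertical. For $n\geq2$, peaks and valleys alternate along the shape, and each end node is one or the other.

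Negating residues and reversing words are both induced by automorphisms of the KLR algebra. So reflecting a shape in either diagonal preserves irreducibility. Transposition exchanges the two ends and preserves peaks. The other reflection preserves the ends and exchanges peaks with valleys.

A match between two skew hooks, in either direction, is {\it inner} if it pairs neither their first nodes nor their last nodes. Two skew hooks are {\it adjacent} if their contents form disjoint intervals whose union is an interval.

\begin{lem}\label{inner}
For skew hooks $\rho$ and $\rho'$, the number $d(\rho,\rho')$ is $1$ if they are adjacent. Otherwise it is the number of inner matches.
\end{lem}
\begin{proof}
If they are adjacent, there are no matches and $(\beta_\rho,\beta_{\rho'})=-1$. Otherwise $(\beta_\rho,\beta_{\rho'})$ is the number of ends, first or last, at which their contents agree. If $\rho\ne\rho'$, each such end lies in exactly one match, namely the longest common part starting there, and these matches are distinct. If $\rho=\rho'$, the whole shape is a match in both directions.
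\end{proof}

\begin{lem}\label{separate}
Let $\tau$ be a skew hook with $S^\tau$ irreducible. Delete all peaks, or all valleys, of one residue. Then each component $\rho$ of the result has $S^\rho$ irreducible. If $\rho'$ is another component, then $\rho[le]$ and $\rho'$ are not adjacent and have no inner match, for any $l\in\ZZ$.
\end{lem}
\begin{proof}
Combine Lemma \ref{peel}(1), Corollary \ref{products}(1) and Lemma \ref{inner}.
\end{proof}

A {\it repetition} in a skew shape is a pair $(\Omega,\Omega')$ of distinct sets, where $\Omega$ is a connected filter and $\Omega'$ is an ideal which is a translate of $\Omega$ with the same residues. It is {\it straight} if $\Omega$ and $\Omega'$ lie in one row or in one column.

Let $\tau$ be a skew hook with $e\nmid n$. By Lemma \ref{inner}, the number of repetitions in $\tau$ is the number of hook lengths divisible by $e$. A row or column with $s$ steps contains $\lfloor s/e\rfloor$ straight repetitions.

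\begin{lem}\label{move}
Let $\tau$ be a skew hook with $n\geq2$. Suppose node $1$ is a peak of residue $i$, and no valley has residue $i$. Form $\hat\tau$ by adding the node southeast of each peak of residue $i$ other than an end node, and, if $e\mid n$, the node to the right of node $n$. Let $\tau'$ be the skew hook obtained from $\hat\tau$ by deleting all peaks of residue $i$.
\begin{enumerate}
\item $S^\tau$ is irreducible if and only if $S^{\tau'}$ is.
\item If $e\nmid n$, then $\tau'$ is smaller than $\tau$, and its size is not divisible by $e$. All repetitions in $\tau$ are straight if and only if the same holds for $\tau'$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $J_j(\hat\tau)=0$ for every content $j$ of residue $i$. This follows from (\ref{jump}) if $j$ occurs in $\hat\tau$, and otherwise $j\pm1$ do not occur either. Deleting the valleys of residue $i$ from $\hat\tau$ gives $\tau$. So (1) follows from Lemma \ref{peel}(2).

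Let $e\nmid n$. If node $n$ has residue $i$, it is a peak, and $|\tau'|=n-2\equiv-1$ modulo $e$. Otherwise $|\tau'|=n-1\not\equiv0$. By Lemma \ref{invariance}, $\tau$ and $\tau'$ have the same number of hook lengths divisible by $e$, and so the same number of repetitions. It remains to compare the numbers of straight ones. In passing to $\tau'$, the two steps at each non-end peak of residue $i$ are interchanged, and end peaks of residue $i$ are deleted. So a row or column loses a step at its peak if that peak has residue $i$, and it may gain a step at its other end, which then becomes a valley of residue $i$. If this changed $\lfloor s/e\rfloor$, the longer version of the row or column would have both ends of residue $i$. But $\tau$ has no valley of residue $i$, and $\tau'$ has no peak of residue $i$.
\end{proof}

\subsection{Size divisible by $e$}
For a skew hook $\sigma$, let $e\sigma$ be the skew hook whose rows are $e$ times as long as those of $\sigma$, with any charge.

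\begin{thm}\label{divisible}
Let $\tau$ be a skew hook whose size is divisible by $e$. Then $S^\tau$ is irreducible if and only if $\tau$ or its transpose has the form $e\sigma$, where:
\begin{enumerate}
\item $\sigma$ is a hook partition, or a hook partition rotated by $180^\circ$; and
\item if $p>0$ and $\sigma$ has $r\geq2$ rows, then $r\le p$ and $p\nmid|\sigma|$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose $S^\tau$ is irreducible. Every peak has the residue of some end node which is a peak. Otherwise, deleting the peaks of its residue leaves nodes $1$ and $n$ in different components. These components become adjacent after a shift by $n$, contrary to Lemma \ref{separate}. The same holds for valleys. So one end is a peak and the other a valley. After transposing, node $1$ is a peak, of residue $i$ say. All peaks then have residue $i$, and all valleys have residue $i-1$.

Suppose a column has three or more nodes, and form $\tau'$ as in Lemma \ref{move}. It has size $n$, and $S^{\tau'}$ is irreducible. Its only end peak has residue $i+1$, but the column gives it a peak of residue $i-1$. As $e\ge3$, this contradicts the previous paragraph. So $\tau=e\sigma$ for some $\sigma$.

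It remains to decide when $S^{e\sigma}$ is irreducible. We may assume node $1$ has residue $0$. Let $B_k$ be the one-dimensional module for a row of length $ke$ starting at residue $0$. We use imaginary Schur--Weyl duality \cite{KMim}. It gives a ring homomorphism from symmetric functions to the Grothendieck ring, which sends the irreducible polynomial characters of general linear groups over $F$ bijectively to the irreducible factors of the powers of $B_1$. Under this map, the multiplicity of a weight $\mu$ is read off from the Gelfand--Graev word of type $\mu$. The module $B_k$ is a quotient of $B_1^{\circ k}$, and its only word has type $(1^k)$. So it is the image of the $k$th elementary symmetric function.

The character of a product of two adjacent skew hooks is the sum of the characters of their horizontal and vertical joins \cite[\S6]{Muth}. Skew Schur functions of skew hooks obey the same rule. Hence $[S^{e\sigma}]$ is the image of the skew Schur function of the transpose of $\sigma$. This is a single Schur function exactly under condition (1) \cite{BeK}. It is then the character of the Weyl module of highest weight $(r,1^{|\sigma|-r})$. That module is irreducible exactly when $\nu_p$ is constant on the hook lengths in each row \cite{JM}, which is condition (2).
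\end{proof}

\subsection{Size not divisible by $e$}
\begin{thm}\label{nondivisible}
Let $\tau$ be a skew hook of size $n$, where $e\nmid n$. Then $S^\tau$ is irreducible if and only if every repetition in $\tau$ is straight. Equivalently, the number of hook lengths of $\tau$ divisible by $e$ is $\sum\lfloor(\ell-1)/e\rfloor$, summed over the lengths $\ell$ of its rows and columns.
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Call an end node {\it free} if it is a peak and no valley has its residue, or vice versa. If some end is free, we may assume by symmetry that it is node $1$ and is a peak. Lemma \ref{move} then completes the induction step. So assume neither end is free. By symmetry, node $1$ is a peak. Let $i$ be its residue, let $j$ be the first valley of residue $i$, and put
\[
B=\{1,\dots,j-1\},\qquad \rho=\{j+1,\dots,n\}.
\]

\smallskip\noindent{\it Step 1. Each of the two conditions in the theorem implies the following.}
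\begin{enumerate}
\item[(a)] The nodes $1,\dots,j$ form a row.
\item[(b)] Node $j$ is the only valley of residue $i$.
\item[(c)] Any peak of residue $i$, other than node $1$, is in the column of $j$.
\end{enumerate}
A valley and a peak of the same residue form a repetition. So (a)--(c) hold if all repetitions are straight.

Now let $S^\tau$ be irreducible. Deleting the valleys of residue $i$ leaves $B$ as a component. Its size is divisible by $e$ and its first step is horizontal, so $B=e\sigma$ by Theorem \ref{divisible}. If $B$ had two or more rows, its first row would end in a valley of $\tau$ of residue $i-1$. Delete the valleys of that residue from $\tau$. This separates nodes $1$ and $j$, while $1$ keeps its right neighbor and $j$ keeps its left neighbor. After a shift they form an inner match, contrary to Lemma \ref{separate}. This proves (a).

If there were a second valley of residue $i$, deleting the valleys of residue $i$ would leave a component other than $B$ ending in residue $i-1$. It would be adjacent to a shift of $B$. This proves (b).

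If a peak violated (c), some valley would lie between it and $j$. Deleting the valleys of that residue separates the peak from $j$, and $j$ keeps both neighbors. Again we get an inner match. This proves (c).

\smallskip\noindent{\it Step 2. Irreducibility implies that all repetitions are straight.}
Assume (a)--(c). If node $n$ has residue $i$, then $\tau$ is a row or a rotated hook partition, and all its repetitions are straight. So suppose it does not. Then $e\nmid|\rho|$. We claim that all repetitions in $\tau$ are straight if and only if all those in $B\sqcup\rho$ are.

Let $(\Omega,\Omega')$ be a repetition in $\tau$. By (b), neither set contains all of $j-1,j,j+1$. In particular the ideal $\Omega'$ does not contain $j$. If $\Omega=\{j\}$, the repetition is straight by (a) and (c). Otherwise, delete $j$ from $\Omega$ if it is present, together with the corresponding node of $\Omega'$. This gives a repetition in $B\sqcup\rho$.

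Conversely, take a repetition in $B\sqcup\rho$. If its filter contains neither $j-1$ nor $j+1$, it is a repetition in $\tau$. Otherwise add $j$ to the filter. The corresponding node next to the ideal exists, because node $n$ does not have residue $i-1$, and node $1$ does not have residue $i+1$. It is joined to the ideal by the same kind of step. It has residue $i$ and is not $j$, so it is not a valley, and adding it gives an ideal of $\tau$. These constructions are mutually inverse and preserve straightness, which proves the claim.

No shift of $B$ by a multiple of $e$ is adjacent to $\rho$, or shares the content of its first or its last node with $\rho$. By Lemma \ref{inner}, the repetitions with one set in $B$ and the other in $\rho$ are therefore counted by $\sum_ld(B[le],\rho)$. If $S^\tau$ is irreducible, this sum is zero and $S^\rho$ is irreducible, by Lemma \ref{separate}. By induction all repetitions in $\rho$ are straight. So the same is true in $\tau$.

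\smallskip\noindent{\it Step 3. The converse.}
Suppose all repetitions in $\tau$ are straight. We may assume $j<n$, since a row gives a one-dimensional module. Two different rows, each with at least $e$ steps, give a repetition which is not straight: pair a final segment of one with an initial segment of the other. The same holds for columns. As node $n$ is not free, it lies in a row or column with at least $e$ steps. By (a), this must be a column. If there is a peak as in (c), the column of $j$ also has at least $e$ steps, so that peak is node $n$. Thus there are two cases.
\begin{enumerate}
\item[(I)] $\tau$ is a rotated hook partition, and node $n$ is a peak of residue $i$.
\item[(II)] The only peaks or valleys of residue $i$ are nodes $1$ and $j$.
\end{enumerate}
In both cases $J_i(S^\tau)=1$. By Lemma \ref{peel}(3), it suffices to prove that ${}^{-i}S^\tau$ and $S^B\circ S^\rho$ are irreducible.

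In case (I), deleting the peaks of residue $i$ leaves a rotated hook partition of size $n-2\equiv-1$, which is irreducible by induction. The row $B$ and the column $\rho$ give one-dimensional modules. Their peaks have residue $i$, and their valleys have residues $i-1$ and $i+1$. So after any shift by a multiple of $e$ they have no match, and they are not adjacent. Their words end in different letters, as $e\geq3$. Corollary \ref{products}(2) applies.

In case (II), deleting the peaks of residue $i$ leaves $\{2,\dots,n\}$, whose size is not divisible by $e$. A repetition in this shape is a repetition in $\tau$, unless its ideal contains node $2$. In that event, add node $1$ to the ideal and the corresponding node to the filter. That node has residue $i$ and is not a peak, so we obtain a repetition in $\tau$. Hence all repetitions in $\{2,\dots,n\}$ are straight, and ${}^{-i}S^\tau$ is irreducible by induction. By Step 2 and induction, $S^\rho$ is irreducible and $d(B[le],\rho)=0$ for all $l$. The word of $S^B$ begins with $i$, and no word of $S^\rho$ does. Corollary \ref{products}(2) again applies, and the proof is complete.
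\end{proof}

\begin{example}
Let $\tau=(3,2)/(1)$, with hook lengths $4,3,2,1,1,1$. For $e\ge5$, every power of $S^\tau$ is irreducible. For $e=4$ the module is reducible by Theorem \ref{divisible}. For $e=3$ it is reducible by Theorem \ref{nondivisible}, since the two end nodes form a repetition which is not straight. In both of these cases $\df(\tau)=1$, so $S^\tau$ has exactly two composition factors when $p\ne2$.
\end{example}

\end{document}
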